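\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\n}{\hat{\mathbf{n}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\interior}{int}

\title{Optimal Delegation, One Pool at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
A principal delegates a multidimensional decision to a privately informed agent. \citet{kleiner} proved that a mechanism is optimal exactly when a convex-order condition holds on almost every set of pooled types. We give a shorter and more elementary proof under the same assumptions. The key step perturbs an optimal indirect utility, using the maximum of three convex functions, and shows that it remains optimal on every measurable union of pools. The proof needs no linear programming duality, no theorem on mean-preserving spreads, and no reduction to a compact domain.

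\section{Introduction}

A principal who cannot use transfers controls a biased agent by limiting his options. Different types of the agent then make the same choice, and the type space splits into \emph{pools}. Can the optimality of a mechanism be checked one pool at a time? Incentive constraints link the pools, so an improvement on one of them might be impossible to carry out without losses on others. The main theorem of \citet[Theorem 1]{kleiner} shows that this concern is unfounded. In any dimension, a mechanism is optimal if and only if almost every pool passes a test stated in terms of the convex order.

The hard direction is that an optimal mechanism passes the tests. Kleiner first restricts the problem to a compact domain and obtains a dual solution from conic linear programming. He then uses the theorem of \citet{strassen} to represent this solution by a mean-preserving spread, shows that the spread keeps mass within pools, and conditions it on the pools. We replace these steps by an explicit perturbation of the mechanism.

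To see the idea, suppose the menu is finite and almost no type is indifferent between two items. The agent's indirect utility $U$ is the maximum of finitely many affine functions. Pick one of them, $\ell$, and replace it by $(1-\varepsilon)\ell+\varepsilon V$, where $V$ is any other feasible indirect utility. The resulting maximum is feasible. To first order in $\varepsilon$, only the pool that chose $\ell$ is affected. So if $U$ is optimal, $V$ cannot beat it on that pool.

With a continuum of pools, a single pool typically has probability zero and its members are almost indifferent to nearby items. We therefore perturb a compact set of items, leave a disjoint compact set of items alone, and add a floor that limits the loss of the few remaining types. This gives the function in \eqref{eq:perturbation} below, and dominated convergence does the rest. On a single pool, the convex-order condition then follows by adding a small convex function to $\ell$.

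Section~\ref{sec:model} describes the model and Section~\ref{sec:optimal} states the theorem. Section~\ref{sec:proof} contains the whole proof. The appendix verifies that the objects in the statement are well defined and, for completeness, that the principal's problem can be written in terms of indirect utilities.

\paragraph{Related Literature}
The study of delegation goes back to \citet{holmstrom}; \citet{am} and \citet{ab} give optimality conditions in one dimension. The model, the theorem, its sufficiency argument, and Lemma~\ref{l:reduction} below are due to \citet{kleiner}, who builds on \citet{rochet}. Lemma~\ref{l:ties} is his Lemma 6, with a shorter proof. Our contribution is the proof of necessity, in Lemmas~\ref{l:local} and~\ref{l:pool}. We know of no earlier proof of the theorem other than Kleiner's.

Pool-by-pool conditions originate in the analysis of monopoly screening by \citet{rc}, who use sweeping operators. \citet[Appendix A]{mrz} extend that approach to allocations that may jump at the boundary of the type space. \citet{ddt} use duality to obtain related conditions for selling several goods, and \citet{au} give sufficient conditions of this kind for one-dimensional problems with upper and lower bounds on utility. \citet{yy} prove Strassen's theorem through duality and show that such couplings are tied to closure of the test functions under pointwise minima or maxima. We use closure under maxima directly and construct no coupling.

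On the level of technique, we borrow from optimal transport. \citet{gangbo} derives an optimality condition by perturbing the affine functions whose envelope is the optimal potential. \citet{eg} and \citet{klartag} perturb an optimal potential to prove that mass balances along transport rays. Lemma~\ref{l:local} adapts this idea to convex functions that lie below an obstacle.

\section{Model}\label{sec:model}

We use the model of \citet{kleiner}, including his Assumption 1 on the principal's preferences. The agent's type $s$ lies in a compact convex set $S\subseteq\R^n$ with nonempty interior. Its distribution has support $S$ and a continuously differentiable density $f$. An action $a\in\R^n$ gives the agent and the principal the payoffs
\[
u_A(a,s)=a\cdot s+b(a)\qquad\text{and}\qquad u_P(a,s)=a\cdot g(s)+b(a).
\]
Here $g:S\to\R^n$ is continuously differentiable, $b:\R^n\to\R$ is differentiable and strictly concave, and the maximum defining the \emph{full discretion payoff}
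\[
h(x):=\max_{a\in\R^n}\ a\cdot x+b(a)
\]
is attained for every $x\in\R^n$.

A \emph{mechanism} $m$ assigns to each type a lottery over actions, with finite and integrable expected payoffs. It is \emph{incentive compatible} if $u_A(m(s),s)\ge u_A(m(t),s)$ for all $s,t\in S$, where the payoff of a lottery is its expected payoff. Its \emph{indirect utility} is the function $x\mapsto\sup_{t\in S}u_A(m(t),x)$ on $\R^n$. The principal chooses an incentive-compatible mechanism to maximize her expected payoff.

We use two properties of $h$. First, $h(x)\ge r\norm{x}+\min_{\norm{a}\le r}b(a)$ for every $r>0$, so $h$ grows faster than linearly. Second, $h$ is the convex conjugate of $-b$, so its subdifferential satisfies
\begin{equation}\label{eq:conjugate}
p\in\partial h(z)\iff z=-\nabla b(p)
\end{equation}
\citep[Theorem 23.5]{rockafellar}. Since $b$ is strictly concave, $\nabla b$ is injective. Thus in \eqref{eq:conjugate} each of $p$ and $z$ determines the other.

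\section{Characterizing optimal mechanisms}\label{sec:optimal}

\subsection{Formulating the principal's problem}

Call $V:\R^n\to\R$ \emph{feasible} if it is convex and $V\le h$ on $\R^n$. Let $\lambda$ be the sum of Lebesgue measure on $S$ and $(n-1)$-dimensional Hausdorff measure on $\bd S$. Let $\mu$ be the finite signed measure on $S$ whose density with respect to $\lambda$ is
\[
\nu(s):=\begin{cases}
f(s)-\diver[(g(s)-s)f(s)] & \text{for } s\in\interior S,\\
f(s)\,(g(s)-s)\cdot\n(s) & \text{for } s\in\bd S,
\end{cases}
\]
where $\n(s)$ is an outward unit normal to $S$ at $s$.

\begin{lemma}\label{l:reduction}
The indirect utility $U$ of an incentive-compatible mechanism is feasible, and the mechanism gives the principal the expected payoff $\int U\dd\mu$. Every feasible function agrees on $S$ with the indirect utility of some incentive-compatible mechanism.
\end{lemma}

The proof is in the appendix. Accordingly, we call a feasible $U$ \emph{optimal} if $\int V\dd\mu\le\int U\dd\mu$ for all feasible $V$.

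\subsection{Optimal mechanisms}

Fix a feasible $U$. If $p$ is a subgradient of $U$ at some point, let $\ell_p$ be the affine function with slope $p$ that supports $U$. Thus $\ell_p\le U$, and $\ell_p(s)=U(s)$ exactly when $p\in\partial U(s)$.

Pools are defined by Kleiner's tie-breaking rule. Fix $\hat s\in\interior S$. For $s\in\R^n$, consider the subgradients $p\in\partial U(s)$ that minimize $p\cdot(s-\hat s)$, and let $T(s)$ be the one of least norm. The \emph{pools} are the nonempty sets $Q_p:=T^{-1}(p)$. They form a partition $\Q$ of $\R^n$, and $U=\ell_p$ on $Q_p$.

Let $\pi$ be the image of $|\mu|$ under $T$; ``for $|\mu|$-almost every pool'' means for $Q_p$ with $p$ outside a $\pi$-null set. The conditional measures $\mu|_{Q_p}$ are finite signed measures, concentrated on $Q_p\cap S$ for $\pi$-almost every $p$, such that
\begin{equation}\label{eq:disintegration}
\int_{T^{-1}(B)}w\dd\mu=\int_B\Big(\int w\dd\mu|_{Q_p}\Big)\dd\pi(p)
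\end{equation}
for all Borel sets $B\subseteq\R^n$ and bounded Borel functions $w$ on $S$ (see Appendix~\ref{app:measures}).

A \emph{contact point} of a pool $Q$ is a point $z\in Q$ with $U(z)=h(z)$. It need not lie in $S$, and we check in Section~\ref{sec:pool} that a pool has at most one. If $Q$ has a contact point, let $\delta_Q$ put mass $\mu|_Q(Q)$ on it; otherwise let $\delta_Q=0$. For compactly supported finite signed measures, $\alpha\le_{cx}\beta$ means that $\int c\dd\alpha\le\int c\dd\beta$ for all convex $c:\R^n\to\R$.

\begin{theorem}[\citealp{kleiner}]\label{thm:main}
A feasible $U$ is optimal if and only if
\begin{equation}\label{eq:condition}
\mu|_Q(Q)\ge0\qquad\text{and}\qquad\mu|_Q\le_{cx}\delta_Q
\end{equation}
hold for $|\mu|$-almost every pool $Q\in\Q$.
\end{theorem}

\section{Proving the characterization}\label{sec:proof}

We show that ties between pools are negligible, deduce that an optimal $U$ is optimal on every measurable union of pools, and then solve the problem on one pool. We use two textbook results. By \emph{Rademacher's theorem}, a locally Lipschitz map on an open subset of a Euclidean space is differentiable almost everywhere. By \emph{Lusin's theorem}, every Borel set $A\subseteq S$ has compact subsets, of $|\mu|$-measure arbitrarily close to $|\mu|(A)$, on which the restriction of the Borel map $T$ is continuous.

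\subsection{Ties between pools}

\begin{lemma}\label{l:ties}
There is a Borel set $G\subseteq S$ with $|\mu|(S\setminus G)=0$ such that $\ell_{T(t)}(s)<U(s)$ whenever $s,t\in G$ and $T(s)\ne T(t)$.
\end{lemma}

If $f$ vanishes on $\bd S$, we can let $G$ be the set of types at which $U$ is differentiable. In general $\mu$ may charge kinks on the boundary, and we use that the selected plane is almost surely the highest one on $S$.

\begin{proof}
We claim that for $\lambda$-almost every $s\in S$,
\begin{equation}\label{eq:highest}
\ell_p\le\ell_{T(s)}\ \text{ on } S\qquad\text{for all } p\in\partial U(s).
\end{equation}
This is trivial where $U$ is differentiable, hence almost everywhere in $\interior S$.

Cover $\bd S$ by finitely many Lipschitz graphs $\varphi:D\to\bd S$ with $D\subseteq\R^{n-1}$ open. By Rademacher's theorem, $\lambda$-almost every boundary type has the form $s=\varphi(y)$ with $\varphi$ and $U\circ\varphi$ differentiable at $y$. The functions $\n(s)\cdot\varphi$ and $(\ell_p-U)\circ\varphi$, for $p\in\partial U(s)$, are all maximized at $y$. So $\n(s)$ and $p-T(s)$ are both orthogonal to the range of the derivative of $\varphi$ at $y$, which has dimension $n-1$. Hence $p-T(s)=r\,\n(s)$ for some $r\in\R$; for $n=1$ this needs no argument. Since $\n(s)\cdot(s-\hat s)>0$, the definition of $T$ gives $r\ge0$. Therefore $\ell_p(x)-\ell_{T(s)}(x)=r\,\n(s)\cdot(x-s)\le0$ for $x\in S$, which proves the claim.

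Let $G$ be a Borel set of full $\lambda$-measure on which \eqref{eq:highest} holds. Suppose $s,t\in G$ and $\ell_{T(t)}(s)=U(s)$. By \eqref{eq:highest} at $s$, we have $\ell_{T(t)}\le\ell_{T(s)}$ on $S$. Evaluating at $t$ shows that $\ell_{T(s)}(t)=U(t)$, so \eqref{eq:highest} at $t$ gives the reverse inequality. Since $S$ has nonempty interior, $T(s)=T(t)$.
\end{proof}

This is the only step that uses the particular form of $\mu$, and some such step is needed.

\begin{example}
Let $S=[-1,1]$, $h(x)=x^2/2$ and $U(x)=|x|-1/2$. Replace $\mu$ by a measure with mass $1$ at each of $\pm1/2$ and mass $-1$ at the kink $0$. Every feasible $V$ satisfies $V(\pm1/2)\le V(0)/2+1/4$, with equality for $U$, so $U$ is optimal. But one of the positive atoms is the only mass in its pool, whose contact point is $1$ or $-1$. So \eqref{eq:condition} fails.
\end{example}

\subsection{Optimality on unions of pools}

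The next lemma is the heart of the proof.

\begin{lemma}\label{l:local}
If $U$ is optimal, then $\int_{T^{-1}(B)}(V-U)\dd\mu\le0$ for every feasible $V$ and every Borel set $B\subseteq\R^n$.
\end{lemma}

\begin{proof}
Let $A:=S\cap T^{-1}(B)$ and $M:=\max_S|V-U|$, and fix $\eta>0$. By Lusin's theorem there are compact sets $K\subseteq G\cap A$ and $L\subseteq G\setminus A$, on each of which $T$ is continuous, with $|\mu|(S\setminus(K\cup L))<\eta$. Define
\[
U_K(x):=\max_{t\in K}\ell_{T(t)}(x),\qquad U_L(x):=\max_{t\in L}\ell_{T(t)}(x),
\]
with $\max\emptyset=-\infty$. The maxima are attained because $\ell_{T(t)}(x)=U(t)+T(t)\cdot(x-t)$ is continuous in $t$ on each set. Both functions lie below $U$, and Lemma~\ref{l:ties} gives
\begin{equation}\label{eq:strict}
U_L<U_K=U\ \text{ on } K,\qquad U_K<U_L=U\ \text{ on } L.
\end{equation}
For $\varepsilon\in(0,1)$, let
\begin{equation}\label{eq:perturbation}
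W_\varepsilon:=\max\big\{(1-\varepsilon)U_K+\varepsilon V,\ \ U_L,\ \ U-\varepsilon M\big\}.
\end{equation}
Each entry is convex and lies below $h$, so $W_\varepsilon$ is feasible. On $S$, each entry is at most $U+\varepsilon M$, so the third entry ensures that $|W_\varepsilon-U|\le\varepsilon M$.

By \eqref{eq:strict}, at any fixed type in $K$ the first entry is largest for small $\varepsilon$, and then $W_\varepsilon-U=\varepsilon(V-U)$. At any fixed type in $L$ the second entry is largest for small $\varepsilon$, and then $W_\varepsilon-U=0$. Optimality of $U$ and dominated convergence give
\[
0\ge\int\frac{W_\varepsilon-U}{\varepsilon}\dd\mu
\ge\int_{K\cup L}\frac{W_\varepsilon-U}{\varepsilon}\dd\mu-M\eta
\ \xrightarrow[\varepsilon\downarrow0]{}\ \int_K(V-U)\dd\mu-M\eta .
\]
Since $|\mu|(A\setminus K)<\eta$, it follows that $\int_A(V-U)\dd\mu\le2M\eta$. Now let $\eta\downarrow0$.
\end{proof}

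\subsection{Optimality on a single pool}\label{sec:pool}

Fix a pool $Q=Q_p$, write $\ell:=\ell_p$, and let $Z:=\{z\in\R^n:\ell(z)=h(z)\}$. If $z\in Z$, then $\ell\le U\le h$ implies $U(z)=h(z)$ and $p\in\partial U(z)\subseteq\partial h(z)$. By \eqref{eq:conjugate}, $z=-\nabla b(p)$ and $\partial U(z)=\{p\}$, so $z\in Q$. Conversely, contact points of $Q$ lie in $Z$ because $U=\ell$ on $Q$. Thus $Z$ is the set of contact points of $Q$, and it has at most one element.

\begin{lemma}\label{l:pool}
Let $\mu|_Q$ be concentrated on $Q\cap S$. Then \eqref{eq:condition} holds if and only if
\begin{equation}\label{eq:pool_optimal}
\int(V-U)\dd\mu|_Q\le0\qquad\text{for all feasible } V.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\int U\dd\mu|_Q=\int\ell\dd\mu|_Q$. If \eqref{eq:condition} holds and $V$ is feasible, then
\[
\int V\dd\mu|_Q\le\int V\dd\delta_Q\le\int\ell\dd\delta_Q=\int\ell\dd\mu|_Q .
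\]
The second step uses $\delta_Q\ge0$ and $V\le h=\ell$ on $Z$. The other two apply the convex order to $V$ and to $\pm\ell$.

Conversely, assume \eqref{eq:pool_optimal}. Taking $V=\ell-1$ gives $\mu|_Q(Q)\ge0$. Let $c:\R^n\to\R$ be convex. Only its values on the compact set $S\cup Z$ matter, so we may replace it by the supremum of its supporting planes at points of this set and assume that $c$ is Lipschitz. If $Z=\{z\}$, take any number $k>c(z)$; if $Z$ is empty, take $k=0$. The ratio
\[
\frac{\max\{c-k,0\}}{h-\ell},
\]
set to zero on $Z$, is continuous because its numerator vanishes near $Z$. It tends to zero at infinity because $h$ grows faster than linearly. It is therefore bounded by $1/\varepsilon$ for some $\varepsilon>0$, which means that $V=\ell+\varepsilon(c-k)$ is feasible. By \eqref{eq:pool_optimal},
\[
\int c\dd\mu|_Q\le k\,\mu|_Q(Q).
\]
If $Z$ is empty, the right-hand side is $0=\int c\dd\delta_Q$. Otherwise it tends to $\int c\dd\delta_Q$ as $k\downarrow c(z)$.
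\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{l:pool}, it suffices to show that $U$ is optimal if and only if \eqref{eq:pool_optimal} holds for almost every pool. If it does, then \eqref{eq:disintegration} with $B=\R^n$ and $w=V-U$ shows that $U$ is optimal.

Conversely, let $U$ be optimal. For each feasible $V$, Lemma~\ref{l:local} and \eqref{eq:disintegration} show that the function $p\mapsto\int(V-U)\dd\mu|_{Q_p}$ has a nonpositive $\pi$-integral over every Borel set, so it is nonpositive $\pi$-almost everywhere. Since $C(S)$ is separable, there are countably many feasible functions that approximate every feasible function uniformly on $S$. Outside a single $\pi$-null set, the inequality in \eqref{eq:pool_optimal} holds for all of these, and hence for all feasible $V$.
\end{proof}

\section{Conclusion}

Optimality can be checked pool by pool because feasible indirect utilities are preserved by mixtures, pointwise maxima and downward shifts, and because almost no type is indifferent between pools. These properties allow the principal to move the utility of any measurable collection of pools toward a feasible alternative, with arbitrarily small first-order effects elsewhere. The shape of the full discretion payoff enters only afterwards, in the problem for a single pool.

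The argument also reverses the role of duality. For an optimal $U$, integrating over pools yields a positive measure $\gamma:=\int\delta_{Q_p}\dd\pi(p)$ that is concentrated on $\{U=h\}$ and satisfies $\mu\le_{cx}\gamma$ and $\int U\dd\mu=\int U\dd\gamma$. This is the dual solution with which the earlier proof of necessity begins.

\begingroup
\singlespacing
\endgroup

\appendix
\section{Omitted proofs}

\subsection{Defining the conditional measures}\label{app:measures}

The correspondence $\partial U$ is upper hemicontinuous with nonempty compact convex values. By the measurable maximum theorem, the minimizers of a jointly continuous function over a measurable correspondence with nonempty compact values again form such a correspondence \citep[Theorem 18.19]{aliprantis}. Applying this to $p\cdot(s-\hat s)$ and then to $\norm{p}^2$ shows that $T$ is Borel. It is single-valued because the first set of minimizers is convex.

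The disintegration theorem, applied to the finite measure $|\mu|$ on the compact set $S$ and the Borel map $T$, gives a measurable family of probability measures $\rho_p$ on $S$ such that $|\mu|=\int\rho_p\dd\pi(p)$ and $\rho_p(Q_p\cap S)=1$ for $\pi$-almost every $p$ \citep[Section 10.4]{bogachev}. Let $\mu|_{Q_p}$ have density $\operatorname{sign}\nu$ with respect to $\rho_p$. Then \eqref{eq:disintegration} holds. Moreover, a collection of pools has a $|\mu|$-null union exactly when its labels $p$ form a $\pi$-null set, so our use of ``almost every pool'' agrees with Kleiner's.

\subsection{Proofs for Section~\ref{sec:optimal}}

\begin{proof}[Proof of Lemma~\ref{l:reduction}]
Let $m$ be incentive compatible. Its indirect utility $U$ is a supremum of affine functions below $h$, so it is feasible. For $s\in S$, incentive compatibility says that $u_A(m(s),\cdot)$ supports $U$ at $s$. Hence $\E[m(s)]=\nabla U(s)$ almost everywhere, and the principal's expected payoff is
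\[
\int_S\big[U(s)+\nabla U(s)\cdot(g(s)-s)\big]f(s)\dd s .
\]
Since $U$ is Lipschitz on $S$ and $S$ has a Lipschitz boundary, the divergence theorem turns this into $\int U\dd\mu$.

Now let $U$ be feasible, and fix a unit vector $e$. For $s\in S$, put $p=T(s)$ and write $\ell_p(x)=p\cdot x+k$. At $z=-\nabla b(p)$ we have $\ell_p(z)\le h(z)=p\cdot z+b(p)$, so $k\le b(p)$. The function $r\mapsto\frac12[b(p+re)+b(p-re)]$ is even and strictly concave, so on $[0,\infty)$ it decreases strictly and continuously from $b(p)$ to $-\infty$. It therefore equals $k$ at a unique $r\ge0$, which is a Borel function of $s$. Let $m(s)$ choose $p+re$ and $p-re$ with equal probability. Then $u_A(m(s),\cdot)=\ell_{T(s)}$, which lies below $U$ and equals $U$ at $s$. So $m$ is incentive compatible and induces $U$ on $S$. Its expected payoffs are bounded because $T$ and $U$ are bounded on $S$.
\end{proof}

\end{document}
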